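\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wt}{\widetilde}
\newcommand{\Br}{\mathrm{Br}}

\title{The 15 Puzzle and the exact stable range in the space direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much empty space is needed for the $k$-th homology of the ordered configuration space of $n$ open unit squares in the $w$ by $h$ rectangle to agree with that of $n$ points in the plane.
For $k\ge4$, $h\ge k+3$, and $w\ge 2(k+2)^4$, the inclusion induces an isomorphism on $H_k$ if and only if $wh-n\ge\binom{k+2}{2}$.
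This is half the amount in a conjecture of Alpert, Kahle, and MacPherson.
For $k\le3$, and for the height $h=k+2$, we locate the threshold to within $2$.
The obstruction is an arch of squares across a corner. A homological isoperimetric inequality shows that nothing else obstructs stability.
\end{abstract}

\section{Introduction}

One empty square is not enough to solve the 15 Puzzle. Johnson and Story showed in 1879 that only half of the arrangements of its pieces can be reached from a given one \cite{JS}. With a second empty square, all of them can.

These are statements about the zeroth homology of
\[
SF_n(R_{w,h}):=\Big\{(x_1,y_1,\dots,x_n,y_n)\in\big([1,w]\times[1,h]\big)^n\ \Big|\ \max\{|x_i-x_j|,|y_i-y_j|\}\ge1\text{ for }i\ne j\Big\},
\]
the ordered configuration space of $n$ open unit squares in the $w$ by $h$ rectangle, each square being recorded by its center.
It is a subspace of $F_n(\R^2)$, the ordered configuration space of $n$ points in the plane.
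We call $m=wh-n$ the number of \emph{holes}. For $w,h\ge2$, the inclusion is an isomorphism on $H_0$ exactly when $m\ge2$.
The same question in higher degrees was posed by Alpert, Bauer, Kahle, MacPherson, and Spendlove \cite{ABKMS}, and it is the subject of a recent paper of Gonz\'alez, Kahle, and Wawrykow \cite{GKW}.

\begin{question}\label{q}
How many holes are necessary and sufficient for the inclusion to induce an isomorphism
\[
\iota_*:H_k\big(SF_n(R_{w,h})\big)\to H_k\big(F_n(\R^2)\big)?
\]
\end{question}

Suppose that $w\ge h\ge k+2$; see \cite{GKW} for why shorter sides are excluded.
Alpert, Kahle, and MacPherson conjectured that $(k+1)(k+2)$ holes suffice \cite[Conjecture 6 ii]{AKM24}.
Gonz\'alez, Kahle, and Wawrykow proved that $\max\{(k+1)(k+2),hk+2\}$ holes suffice, and that $6$ suffice when $k=1$.
They expected the true threshold to be at least $(k+1)^2$.
We find the threshold, and it is about half as large.

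\begin{thm}\label{exact}
Let $k\ge4$, $h\ge k+3$, and $w\ge2(k+2)^4$. The inclusion of $SF_n(R_{w,h})$ into $F_n(\R^2)$ induces an isomorphism on $H_k$ if and only if
\[
wh-n\ge\binom{k+2}{2}.
\]
\end{thm}

Since $\binom{k+2}2\ge3k+2$ for $k\ge4$, this follows from the next two theorems.

\begin{thm}\label{upper}
Let $h\ge k+2$ and $w\ge2(k+2)^4$. Set $\varepsilon=2$ if $h=k+2$, and $\varepsilon=0$ otherwise. If
\[
wh-n\ge\max\left\{\binom{k+2}{2}+\varepsilon,\ 3k+2\right\},
\]
then the inclusion of $SF_n(R_{w,h})$ into $F_n(\R^2)$ induces an isomorphism on $H_q$ for $q\le k$ and an epimorphism on $H_{k+1}$.
The same holds for the unordered spaces, with coefficients in any module over the braid group $\Br_n$.
\end{thm}

\begin{thm}\label{lower}
Let $k\ge1$, $h\ge k+1$, and $w\ge2k+1$. If $wh-n<\binom{k+2}2$, then $\iota_*$ is not an isomorphism on $H_k$, even with rational coefficients.
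\end{thm}

\begin{remark}
The number $\binom{k+2}2$ has a simple origin. Place $k+1$ squares diagonally across a corner of the rectangle and leave the corner behind them empty. This arch hides $\binom{k+1}2$ holes, and it takes $k+1$ further holes to move it without bending it. With fewer holes, the arch detects a class in $H_k$ that dies in the plane.
\end{remark}

\begin{remark}
Fix $k\ge1$. For all but finitely many rectangles with $w\ge h\ge k+2$, our theorems show that the threshold in Question \ref{q} is $\binom{k+2}2$, $\binom{k+2}2+1$, or $\binom{k+2}2+2$. We do not decide among these values when $k\le3$ or $h=k+2$.
Some lower bound on $w$ is needed in Theorem \ref{upper}: as noted in \cite{GKW}, the computations in \cite{ABKMS} show that $(k+1)(k+2)$ is sharp for $w=h=k+2$ and $k\le3$. We have not tried to optimize the bound $2(k+2)^4$.
\end{remark}

It was also expected in \cite{GKW} that $\iota_*$ is not onto $H_k$ when there are fewer than $k(k+1)$ holes. On the rectangles of Theorem \ref{upper}, it is onto as soon as there are $\max\{\binom{k+1}2,3k-1\}$ holes.

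\subsection{Stability Patterns in Configuration Spaces}

McDuff \cite{McD} and Segal \cite{Seg} proved that the homology of the unordered configuration spaces of an open manifold stabilizes as points are added.
Part of our proof is a stability argument of this kind in which the holes take the place of the points.
It follows Quillen's method, as applied to configuration spaces by Randal-Williams \cite{RW}.
Two ways of removing a hole can differ by a half twist of the squares, and undoing that twist costs an extra hole.
A similar sign problem is responsible for the slope $\frac13$ in Palmer's theorem on oriented configuration spaces \cite{Pal}. Here it is responsible for the term $3k+2$.

\subsection{Disk Configuration Spaces}

Diaconis asked about the topology of spaces of hard disks in \cite{Dia}.
Alpert, Kahle, and MacPherson divided their homology into solid, liquid, and gas regimes, and found the boundaries between these for an infinite strip \cite{AKM21}.
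In that language, Theorem \ref{exact} gives the boundary of the gas regime for hard squares in a large rectangle.

Plachta determined when $SF_n(R_{w,h})$ is homotopy equivalent to $F_n(\R^2)$ \cite{Pla}.
Alvarado-Gardu\~no, Gonz\'alez, and Kahle \cite{AGK} and Alvarado-Gardu\~no and Gonz\'alez \cite{AG} studied the fundamental groups when there are very few holes.
Most recently, Pham, Wawrykow, and Zweiback computed $H_1$ of the unordered spaces for all rectangles \cite{PWZ}.

We borrow three tools from this literature. From \cite{ABKMS} we take the cube complex, and the idea of sorting its cubes by a largest vertex so that independence complexes of paths appear. From \cite{AKM24} we take the triangular cycles, and the idea of defining a cohomology class by one component of a fiber. From \cite{AKM21} we take the connectivity of the strip.

\subsection{Outline}

Section \ref{s2} recalls the cube complex and restates stability as the acyclicity of a covering space.
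In Section \ref{s3} we let the squares fall. What survives is the homology of \emph{walls}, in which each square rests on another, and we prove that a class of walls of degree $i$ can hide only $\binom{i+1}2$ holes.
Section \ref{s4} applies this inequality twice to prove Theorem \ref{upper}. First, every unstable class comes from a smaller rectangle. Second, every such class dies when full rows are added.
Section \ref{s5} proves Theorem \ref{lower}.

\section{Square Configuration Space}\label{s2}

We call the points of $\Z^2$ \emph{sites}, a set of sites a \emph{board}, and the unit squares \emph{pieces}.
A piece with center $(x,y)$ \emph{covers} the sites in its \emph{block} $\{\lfloor x\rfloor,\lceil x\rceil\}\times\{\lfloor y\rfloor,\lceil y\rceil\}$.
The configurations whose blocks are pairwise disjoint and lie in a given board form a cube complex. A cube is an arrangement of blocks, and its faces are obtained by shrinking blocks. The dimension of a cube is at most the number of holes.

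\begin{prop}[{\cite[Theorem 3.5]{ABKMS}}]\label{model}
The space $SF_n(R_{w,h})$ deformation retracts onto the cube complex of the $w$ by $h$ board, equivariantly for permutations of the labels.
\end{prop}

Let $Y_{a,b}(m)$ be the complex of \emph{unlabeled} pieces on the board with $a$ columns, $b$ rows, and $m$ holes. Statements about it are vacuous if $m>ab$.
The unordered configuration space $C_n(\R^2)$ is a $K(\Br_n,1)$ \cite{FN}. For a subspace $Y\subset C_n(\R^2)$, we write $\wt Y$ for its preimage in the universal cover.

\begin{defn}
We call $Y$ \emph{$j$-stable} if $\wt H_q(\wt Y)=0$ for all $q<j$. In particular, $0$-stable means nonempty.
\end{defn}

If $Y$ is $j$-stable, then the chain complex of the pair $\big(\wt{C_n(\R^2)},\wt Y\big)$ is a complex of free $\Z\Br_n$-modules that is exact through degree $j$.
Hence $H_q(C_n(\R^2),Y;L)=0$ for $q\le j$ and every $\Br_n$-module $L$. Taking $L$ to be the group ring of the symmetric group gives the corresponding statement for ordered spaces.

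We often use maps that add fixed pieces at the edge of a board, such as the map
\[
f:Y_{a,b}(m)\to Y_{a,b+1}(m)
\]
that adds a full row on top.
Up to homotopy, such a map is a restriction of the usual map $C_n(\R^2)\to C_{n'}(\R^2)$ that adds points at infinity, which is injective on fundamental groups.
It therefore lifts to the covers, and the preimage of its image is a disjoint union of copies of the cover of its source.
If the latter cover is connected, then any two lifts differ by a deck transformation.

\begin{lem}\label{conn}
Consider a board consisting of a rectangle with both sides at least $2$, together with any set of sites in the next row. If there are $m\ge2$ holes, then its unlabeled complex is $1$-stable.
\end{lem}

\begin{proof}
Unlabeled pieces on a connected board can be moved to any position, so it suffices to realize every braid by a loop.
The $2$ by $2$ board holds at most two pieces, and there this is clear.
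The other boards are built from it by adding one site $c$ at a time, next to a site $u$ of a rectangle that is already present, in such a way that the union of the grid squares remains a disk.
Let $\Gamma$ be the board before $c$ is added.

If $m\ge3$, leave $c$ empty and apply induction. If $m=2$, keep a piece at $c$. By induction we obtain all braids of the other pieces in the disk of $\Gamma$.
The site $u$ has two neighbors $u',u''$ in $\Gamma$. With the holes at $u$ and $u''$, move the piece at $c$ to $u''$, the piece at $u'$ to $c$, and then the first piece to $u'$.
This is the half twist along the arc $cuu'$. Together with the braids already obtained, it generates $\Br_n$.
\end{proof}

Let $S_a(n)$ be the unlabeled complex of $n$ pieces on the board $\{1,\dots,a\}\times\{1,2,\dots\}$.
The next lemma is the analogue for squares of a result of \cite{AKM21} on disks.

\begin{lem}\label{strip}
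The complex $S_a(n)$ is $(a-1)$-stable.
\end{lem}

\begin{proof}
Let $Z$ be the ordered space of hard squares with centers in $[1,a]\times[1,\infty)$. By Proposition \ref{model}, it suffices to deform any map
$(D^q,\partial D^q)\to\big(F_n(\R\times(0,\infty)),Z\big)$ with $q<a$ into $Z$, through maps of pairs.

By general position, we may assume that $a+1$ points never lie on a horizontal line.
Multiply all $y$-coordinates by a large constant, and call two points \emph{close} if their $y$-coordinates differ by at most $1$.
By compactness, all $y$-coordinates are now at least $1$, close points have distinct $x$-coordinates, and each component of the closeness graph has at most $a$ points.
For each parameter in $D^q$ we can therefore choose new $x$-coordinates in $[1,a]$ that keep close points in the same order and separate them by at least $1$.
These conditions are convex, and a choice for one parameter works for nearby ones. A partition of unity gives a continuous choice.
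The linear homotopy to the new coordinates has no collisions, ends in $Z$, and stays in $Z$ if it starts there.
\end{proof}

\section{Our Gravity Filtration}\label{s3}

In this section all rows have length $a$. We write $T_i=\binom{i+1}2$.

\subsection{Walls}

The \emph{top face} of a cube is obtained by shrinking each block to its top row.
The \emph{profile} of the cube is $\bn=(n_1,\dots,n_t)$, where $n_y$ is the number of blocks with top row $y$, and $t$ is the highest row in use.
Row $y$ has $m_y=a-n_y$ holes, and it is \emph{full} if $m_y=0$.
Let $V(\bn)$ be the chain complex spanned by the cubes of profile $\bn$, with faces of other profiles set to zero.

The top faces of these cubes form the complex $P(\bn)=\prod_yP_y$, where $P_y$ is the complex of $n_y$ unlabeled pieces in a single row.
By Proposition \ref{model}, each $P_y$ is a deformation retract of a convex set, so $P(\bn)$ is contractible.
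Consequently, the lifts to a covering space of the cubes of profile $\bn$ span a direct sum of copies of $V(\bn)$.

In a cube of $P(\bn)$, each block is a single site or a horizontal \emph{domino}.

\begin{defn}
A piece in a cube of $P(\bn)$ is \emph{supported} if it lies in row $1$ or if some site directly below its block is covered.
A \emph{wall} is a cube of $P(\bn)$ in which every piece is supported.
The other cubes form a subcomplex, and $W(\bn)$ denotes the chain complex of $P(\bn)$ relative to this subcomplex.
\end{defn}

\begin{lem}\label{fall}
$H_*(V(\bn))\cong H_*(W(\bn))$.
\end{lem}

\begin{proof}
The cubes of profile $\bn$ with a given top face are obtained by extending any set of its unsupported pieces one row down.
Those whose top face is not a wall span a subcomplex of $V(\bn)$ with quotient $W(\bn)$.
Filter this subcomplex by the dimension of the top face. Each graded summand is the augmented chain complex of a nonempty simplex, so it is acyclic.
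\end{proof}

If some row below row $t$ is empty, then there are no walls. We exclude this case for the rest of the section.

\begin{lem}\label{height}
If none of the rows $1,\dots,t-1$ is full, then $H_i(W(\bn))=0$ for $i<\lfloor t/2\rfloor$.
\end{lem}

\begin{proof}
Filter by the total dimension of the cubes in the even rows.
Once these cubes are fixed, the graded summand is a shift of the tensor product, over odd $y$, of the complexes $C_*(P_y,P_y')$.
Here $P'_y$ consists of the cubes for which a piece in row $y$ or $y+1$ is unsupported.

Let $y<t$ be odd. If row $y+1$ contains a domino, it contributes at least $1$ to the shift.
Otherwise, putting a hole of row $y$ below a piece of row $y+1$ shows that $P'_y\ne\emptyset$, so $H_0(P_y,P'_y)=0$.
There are $\lfloor t/2\rfloor$ such $y$, and the K\"unneth theorem finishes the proof.
\end{proof}

\subsection{An Isoperimetric Inequality}

A staircase with $i$ steps in a corner of the board carries a class of degree $i$ and hides $T_i$ holes. The following proposition says that no class hides more.
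The analogous statement for individual walls is false, since a single domino can cap an arbitrarily tall column of holes.

\begin{prop}\label{area}
Suppose that the top row of $\bn$ is full and that $H_i(W(\bn))\ne0$. Let $v=\sum_ym_y$.
If $i\le a-2$, then $v\le T_i$. If $i=a-1$, then $v\le T_i+2$.
\end{prop}

\begin{proof}
We will find a wall with $i$ dominoes whose holes can be labeled injectively by unordered pairs of dominoes, repetition allowed. There are $T_i$ such pairs.

\medskip\noindent\emph{Step 1: Strands.}
Take any wall and any of its vertices. We name pieces and holes by their sites in this vertex, so each domino covers one piece and one hole.

Each uncovered hole $c$ has a \emph{parent} in the row above it. If the site above $c$ is a hole, that hole is the parent.
Otherwise it is a piece. Being supported, this piece is a domino whose hole $c'$ lies above a covered site, and $c'$ is the parent.
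No hole is the parent of two holes.

Since the top row has no holes, the holes are partitioned into \emph{strands}, one for each domino.
A strand starts at the hole of its domino and descends one row at a time. Only its first step can change the column, and then it goes to the site below the piece of the domino.
In particular, every wall has at least $m_y$ dominoes in rows $y$ and above. We deduce:
\begin{equation}\label{R}
m_y\le i\text{ for all }y,\text{ and if }m_{y+1}=i\text{, then rows }1,\dots,y\text{ contain at most one hole.}
\end{equation}

The first assertion is immediate. For the second, suppose that $m_{y+1}=i$ and that rows $1,\dots,y$ contain two or more holes. Let $\sigma$ be a wall of dimension $i$; it has no dominoes in these rows.
Let $y_0$ be the lowest row with a hole. Some vertex of $P_{y_0}$ leaves a piece in row $y_0+1$ of $\sigma$ unsupported.
Indeed, if $y_0<y$, that row has no dominoes, and if $y_0=y$, we have two holes to put below a block.
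Take an edge path from row $y_0$ of $\sigma$ to this vertex, and multiply it by the other rows of $\sigma$.
The boundary of the product in $W(\bn)$ is $\pm\sigma$, because its other faces have fewer than $i$ dominoes above row $y$ or have an unsupported piece. Thus $H_i(W(\bn))=0$, a contradiction.

\medskip\noindent\emph{Step 2: Choosing a wall.}
For each vertex $p$ of $P(\bn)$ we choose \emph{target} columns $x_y$, working from the top row down.
Once $x_y$ is chosen, consider a hole in row $y$ outside column $x_y$. If its neighbor in the direction of $x_y$ is a piece, we call the domino formed by the two a \emph{move}.
A piece is \emph{mobile} if it takes part in a move, and \emph{double} if it takes part in two.

The top row has no moves and needs no target. Given the moves in row $y+1$, let $Q_y$ be the leftmost immobile piece in that row.
If there is none, call the row \emph{stuck}, and let $Q_y$ be its leftmost piece, or its rightmost piece if the leftmost one is double.
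Let $x_y$ be the column of $Q_y$. A double piece in row $y$ lies in column $x_y$, so it lies directly below a piece.

Order the vertices as follows. Two vertices have the same target in the highest row where they differ.
Compare the sums of the distances from the holes of that row to the target, and break ties by a fixed ordering of the vertices of $P_y$.
The largest vertex of a cube is found row by row from the top, by putting the hole of each domino at the end farther from the target.
So the cubes with largest vertex $p$ are the sets of moves of $p$ that use no piece twice. Filter $W(\bn)$ by the largest vertex.

For each double piece of $p$, call one of its two moves \emph{secondary}. If possible, choose one whose hole lies directly above a piece.
Refine the filtration by the set of secondary moves used.
In a graded summand, each mobile piece $Q$ has exactly one available move, and we denote its hole by $c(Q)$.
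A cube is then a set $\eta$ of mobile pieces, which is required to contain those whose available move is secondary. The differential deletes one of the other elements of $\eta$.

A piece $Q$ can be unsupported only if it lies directly above a hole $c$.
It is then supported exactly when $c$ is covered, or when $Q\in\eta$ and the site $d$ below $c(Q)$ is covered.
If $d$ is a hole, then $c$ and $d$ are adjacent holes, so at most one of them has a move.
Hence the condition that $Q$ be supported is unsatisfiable, or requires certain pieces to be in $\eta$, or has the form
\[
Q\in\eta\quad\text{or}\quad Q^-\in\eta.
\]
The last case occurs exactly when $Q$ is mobile, $d$ is a piece, and $c=c(Q^-)$ for a mobile piece $Q^-$.

Let $E$ be the set of all required pieces, and join $Q$ to $Q^-$ when neither is in $E$.
This arranges the mobile pieces outside $E$ into disjoint descending paths.
A nonzero graded summand is a shift by $|E|$ of a tensor product of complexes $A_\ell$, one for each path. Here $A_\ell$ is spanned by the vertex covers of a path $q_1,\dots,q_\ell$, listed from top to bottom.

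The homology of $A_\ell$ is well known (compare \cite{Koz}). We have $A_0=\Z$, and $A_1$ is acyclic.
For $\ell\ge2$, the covers containing $q_{\ell-1}$ span an acyclic quotient, as one sees by adding or removing $q_\ell$.
The other covers contain $q_\ell$, and also $q_{\ell-2}$ if $\ell\ge3$. They span a copy of $\Z$ in degree $1$ if $\ell=2$, and a copy of $A_{\ell-3}$ shifted by $2$ if $\ell\ge3$.
Thus $A_\ell$ is acyclic if $\ell\equiv1\pmod 3$. Otherwise its homology lies in the degree of the cover that omits $q_{\ell-1},q_{\ell-4},\dots$.

Some graded summand has homology in degree $i$. We obtain a vertex $p$ and a wall $\eta$ with $i$ dominoes such that \emph{every mobile piece $Q\notin\eta$ is joined to a piece $Q^-\in\eta\setminus E$}.
We fix these, and identify the elements of $\eta$ with their dominoes.

\medskip\noindent\emph{Step 3: Servers.}
A \emph{run} is a maximal string of adjacent holes in a row.
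If $(x_y,y)$ is a hole, we call it \emph{exceptional} and call its run \emph{idle}.
An idle run has no move, and every other run has exactly one.
For a mobile piece $Q$, let $\rho(Q)$ be the union of the one or two runs whose moves involve $Q$.

Assign to each hole a domino of $\eta$, its \emph{server}, as follows.
The holes in $\rho(Q)$ are served by $Q$ if $Q\in\eta$, and by $Q^-$ otherwise.
An idle run in row $y$ is served by $Q_y$. This makes sense because $Q_y$ is supported: it must be mobile, the site below $c(Q_y)$ must be a piece, and $Q_y\in E$. In particular, row $y+1$ is stuck.

A domino $D$ serves holes in its own row and in at most one other row. That row is the one below if $D\in E$, and the one above if $D\notin E$.
We claim that \emph{$D$ never serves two holes in the same column}.

First let $D=Q^-$ with $Q\notin\eta$. By symmetry, say $Q=(x,y+1)$ and $c(Q)=(x-1,y+1)$. Then $c(D)=(x,y)$, and $(x-1,y)$ is a piece.
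If $Q$ is double, then its available move is not secondary, so $(x+1,y)$ is also a piece. Now $D$ lies below a hole and is not double, so $\rho(D)=\{(x,y)\}$, and the claim holds.
If $Q$ is not double, then $\rho(Q)$ lies to the left of column $x$. Either $D=(x+1,y)$, or $D=(x-1,y)$ lies below a hole and is not double. In both cases $\rho(D)$ lies in columns $x$ and higher.

Next let $D=Q_y$ serve an idle run, say with $c(D)$ to the left of $D$. The idle run then lies in columns $x_y$ and higher.
If $D$ is not double, then $\rho(D)$ lies to the left of column $x_y$.
If $D$ is double, then it is the only piece in its row, so $m_{y+1}=a-1\ge i$. By \eqref{R}, the idle run is the single hole below $D$. This proves the claim.

\medskip\noindent\emph{Step 4: Labels.}
Label each hole by the unordered pair consisting of the domino of its strand and its server. The hole of a domino is served by that domino.

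Suppose that two holes have the same strand and the same server $D$. They lie in adjacent rows and different columns, so they form the first step of the strand.
The upper one is therefore $c(D)$. The lower one lies directly below $D$ and is served by $D$, so it is exceptional.

Suppose instead that one hole $c$ has strand $A$ and server $B\ne A$, and that another has strand $B$ and server $A$. Then $c\ne c(A)$, so
\[
\operatorname{row}(B)\le\operatorname{row}(c)+1\le\operatorname{row}(A).
\]
By symmetry, equality holds throughout. Both holes then lie in the idle run of one row, and so they have the same server, a contradiction.

Hence the holes that are not exceptional have distinct labels.

\medskip\noindent\emph{Step 5: Exceptional holes.}
Let $(x_y,y)$ be exceptional, and put $D=Q_y$. Suppose that
\begin{equation}\label{good}
\text{row }y+1\text{ has at least three pieces, or it has two pieces and the idle run is a single hole.}
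\end{equation}
The piece $D$ is at one end of the stuck row $y+1$. Let $Q$ be the piece at the other end, and let $B\ne D$ be the server of $\rho(Q)$, so that $B$ is $Q$ or $Q^-$.

The idle run contains neither the site below $Q$ nor the site below $c(Q)$.
This is clear if it is a single hole. Otherwise there is a piece strictly between $D$ and $Q$, and the idle run cannot extend past its column without leaving it unsupported.

We check that the label $\{D,B\}$ is unused.
The strand of $D$ is served by $D$ in rows $y+1$ and $y$, and $B$ serves no lower row.
The domino $D$ serves only $\rho(D)$ and the idle run. The strand of $B$ can meet row $y+1$ only in $c(B)$, and row $y$ only below $Q$ or $c(Q)$, so it misses both.
We give the exceptional hole the new label $\{D,B\}$. Different exceptional holes receive different labels, since $y+1$ is the highest row of a domino in the label.

If $i\le a-2$, then \eqref{R} shows that \eqref{good} always holds. Every hole now has its own label, so $v\le T_i$.

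If $i=a-1$, then \eqref{good} can fail only below a row with one piece, or below a stuck row with two pieces.
By \eqref{R}, at most one hole lies below the highest row with one piece.
A stuck row with two pieces has $i-1$ holes, so at most one domino lies below it. A second such row lower down would need two distinct servers there, so there is no second row.
At most two holes remain unlabeled, and $v\le T_i+2$.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{s4}

Put $M_0=0$ and $M_j=\max\{T_j,3j-1\}$ for $j\ge1$, so that $M_1,M_2,\dots$ is the sequence $2,5,8,11,15,21,\dots$.
Let $M_j(a)=M_j$ if $a\ge j+2$, and let $M_j(j+1)=\max\{T_j+2,3j-1\}$.
Since $T_j-T_i=(i+1)+\dots+j$, we have
\begin{equation}\label{arith}
M_j-M_{j-1}\ge3\quad(j\ge2),\qquad M_j-T_i\ge M_{j-i}\quad(1\le i<j).
\end{equation}
Theorem \ref{upper} follows from the next statement, with $j=k+1$, $a=h$, and $b=w$.

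\begin{thm}\label{strong}
Let $j\ge1$, $a\ge j+1$, and $b\ge b_j:=2(j+1)^4$. If $m\ge M_j(a)$, then $Y_{a,b}(m)$ is $j$-stable.
\end{thm}

We deduce this from two propositions, whose proofs occupy the rest of the section. In both, $j\ge2$, $a\ge j+1$, and $m\ge M_j(a)$.

\begin{prop}\label{peel}
Let $b\ge2j+1$. Suppose that $Y_{a,b-r-1}(m-v)$ is $(j-i)$-stable whenever $1\le i<j$, $1\le r\le2i$, and $0\le v\le T_i$.
Then $H_{j-1}(\wt Y_{a,b}(m))$ is generated by the images of $H_{j-1}(\wt Y_{a,b-1}(m))$ under the lifts of $f$. In particular, it is zero if $m>a(b-1)$.
\end{prop}

\begin{prop}\label{kill}
Let $b\ge3$. Suppose that $Y_{a,b'}(m')$ is $j'$-stable whenever $1\le j'<j$, $b'\ge b$, and $m'\ge M_{j'}$.
If $H_{j-1}(\wt Y_{a,b+1}(m+1))=0$, then every lift of $f^{2j-1}$ vanishes on $H_{j-1}(\wt Y_{a,b}(m))$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{strong}]
We first prove a crude bound:
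\begin{equation}\label{crude}
\text{if }a\ge j+1\text{ and }m\ge(2j+1)a\text{, then }Y_{a,b}(m)\text{ is }j\text{-stable for every }b.
\end{equation}
Here $b\ge2j+1$ automatically, and the case $j=1$ follows from Lemma \ref{conn}.
For $j\ge2$ and $i<j$ we have $m-T_i\ge(2(j-i)+1)a$, so Proposition \ref{peel} applies by induction on $j$.
Applying it repeatedly until $m>a(b-1)$ gives \eqref{crude}.

We now prove the theorem by induction on $j$. Again the case $j=1$ follows from Lemma \ref{conn}. For $j\ge2$, it remains to show that $H_{j-1}(\wt Y_{a,b}(m))=0$.

Suppose first that $a\le2j+1$. By \eqref{arith} and the inductive hypothesis, Proposition \ref{peel} applies for all $b\ge b_{j-1}+3$.
We show by downward induction on $m$ that the group vanishes whenever
\[
b\ge\beta(m):=b_{j-1}+3+2j\max\{0,(2j+1)a-m\}.
\]
For $m\ge(2j+1)a$, this is \eqref{crude}. For smaller $m$, put $b'=\beta(m+1)$ and let $b\ge\beta(m)=b'+2j$.
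By Proposition \ref{peel}, the group is generated by the images of $H_{j-1}(\wt Y_{a,b'}(m))$ under lifts of $f^{b-b'}$.
These images vanish by Proposition \ref{kill}, since $H_{j-1}(\wt Y_{a,b'+1}(m+1))=0$.
Finally, $\beta(m)\le b_{j-1}+3+2j(2j+1)^2\le b_j$.

Suppose next that $a\ge2j+2$, and exchange the roles of rows and columns.
For $r\le2i$ and $i<j$ we have $a-r-1\ge(j-i)+2$, so Proposition \ref{peel} applies.
It reduces the claim for $a$ to the claim for $a-1$, and $M_j(a-1)=M_j$. Induction on $a$ completes the proof.
\end{proof}

\subsection{Unstable Classes Come from Smaller Rectangles}

\begin{proof}[Proof of Proposition \ref{peel}]
Reflecting the board, we let $f$ add its row at the bottom.
Put $Y=Y_{a,b}(m)$ and $S=S_a(ab-m)\supset Y$. Let $S_0\subset S$ be the subcomplex in which the bottom row is full, so that $Y\cap S_0$ is the image of $f$.
We claim that
\begin{equation}\label{claim}
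H_q(\wt S,\wt Y\cup\wt S_0)=0\quad\text{for }q\le j.
\end{equation}
Together with Lemma \ref{strip}, this shows that both maps in
\[
H_j(\wt S_0,\wt Y\cap\wt S_0)\to H_j(\wt S,\wt Y)\to H_{j-1}(\wt Y)
\]
are onto. The composite factors through $H_{j-1}(\wt Y\cap\wt S_0)$, which gives the proposition.

To prove \eqref{claim}, list the top rows of the blocks of a cube in nondecreasing order. Cut the list off after the first full row of the profile, if there is one.
Passing to a face preserves the list or lowers it lexicographically, and the lists are well ordered.
It thus suffices to show that each graded summand has no homology in degrees at most $j$.
A cube outside $Y\cup S_0$ has a bottom row that is not full and has a block reaching above row $b$.

If no row is full, the summand is a sum of copies of $V(\bn)$ with $t>b\ge2j+1$. Lemmas \ref{fall} and \ref{height} apply.

Otherwise, let row $r+1$ be the first full row, so $r\ge1$. Let $\bn$ be the profile of the first $r+1$ rows, and let $v$ be the number of holes in them.
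No higher block can extend into the full row. The summand is therefore a sum of copies of
\[
V(\bn)\otimes C_*(\wt S',\wt Y'),
\]
where $S'$ is the complex of the pieces above row $r+1$. If $r+1\le b$ and $v\le m$, then $Y'=Y_{a,b-r-1}(m-v)$; otherwise $Y'$ is empty.

Suppose that $H_i(V(\bn))\ne0$ with $i\le j$. Lemma \ref{height} gives $i\ge1$ and $r\le2i$, so $r+1\le b$.
If $i<j$, then $i\le a-2$, so $v\le T_i$ by Proposition \ref{area}, and $Y'$ is $(j-i)$-stable by hypothesis.
If $i=j$, then Proposition \ref{area} gives $v\le M_j(a)\le m$, so $Y'$ is nonempty, that is, $0$-stable.
In both cases Lemma \ref{strip} gives $H_q(\wt S',\wt Y')=0$ for $q\le j-i$. The K\"unneth theorem now proves \eqref{claim}.
\end{proof}

\subsection{Unstable Classes Die in Larger Rectangles}

We fix $a$, drop it from the notation, and assume the hypotheses of Proposition \ref{kill}. Throughout, $b'\ge b$.

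For $I\subset\{1,\dots,a\}$, let $Y^I_{b'}(\mu)\subset Y_{b'}(\mu)$ be the subcomplex in which the sites $(x,b')$ with $x\in I$ are not covered.
Let $e_1,\dots,e_a$ be exterior variables of degree $1$ with $\partial e_x=1$, and let $e_I$ be the product of those indexed by $I$.
Using augmented cellular chains, form the Mayer--Vietoris complex
\[
K_{b'}(\mu)=\bigoplus_{I}\wt C_*\big(\wt Y^I_{b'}(\mu)\big)\,e_I .
\]
We call $|I|$ the \emph{level} of a term.

\begin{lem}\label{K}
$H_{j-1}(K_{b'}(m-1))=0$ and $H_j(K_{b'}(m+1))=0$.
\end{lem}

\begin{proof}
The augmentation terms span the acyclic subcomplex $\bigoplus_I\Z e_I$, so we may discard them.
A generator $\tau e_I$ corresponds to the cube obtained by adding a full row above $\tau$ and extending its pieces in the columns $I$ downward.
Filter by the profile $(n_1,\dots,n_{b'})$ of $\tau$. The graded summands are copies of $V(n_1,\dots,n_{b'},a)$, and these profiles have $\mu$ holes.
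Now apply Lemma \ref{fall} and Proposition \ref{area}, using $m-1>T_{j-1}$ and $m+1>M_j(a)$.
\end{proof}

The boards of the complexes $Y^I_{b'}(\mu)$ have notches, so our hypotheses do not apply to them directly. We get around this by moving the notches up into new rows.

Fix lifts $\wt f$ of $f$. Suppose that $(x,b')$ is uncovered in a cube $\tau$. In $f(\tau)$, the piece at $(x,b'+1)$ can then slide down.
Write $u_x$ and $l_x$ for its upper and lower positions, and $s_x$ for the edge between them, with $\partial s_x=u_x-l_x$.
Define $\theta:K_{b'}(\mu)\to K_{b'+1}(\mu)$ by
\[
\theta(\tau e_I)=\wt f(\tau)\prod_{x\in I}(s_x+l_xe_x).
\]
Here a factor $s_x$ or $l_x$ replaces $u_x$, and slides are lifted starting from $\wt f(\tau)$. On augmentation terms, $\theta$ is the identity.
Since $\partial(s_x+l_xe_x)=u_x$, this is a chain map.

The map $\theta$ does not raise levels. Its level-preserving part is induced by maps $\theta_I:\wt Y^I_{b'}(\mu)\to\wt Y^I_{b'+1}(\mu)$, with $\theta_\emptyset=\wt f$.
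Each $\theta_I$ lifts the composite
\begin{equation}\label{factor}
Y^I_{b'}(\mu)\to Y_{b'}(\mu-|I|)\to Y^I_{b'+1}(\mu),
\end{equation}
which fills the notches with pieces and then adds a row with holes in the columns $I$.

\begin{lem}\label{push}
Let $s\in\{1,2\}$ and $\mu\ge m+s-2$. Let $c\in K_{b'}(\mu)$ have degree $j-1+s$, and suppose that $\partial c$ has level at most $s$.
Then $\theta^{j-2}\partial c$ is the boundary of a chain of level at most $s$.
\end{lem}

\begin{proof}
Suppose that the highest level in $c$ is $p>s$. The coefficients $c_I$ with $|I|=p$ are reduced cycles of degree $q=j-1+s-p$, where $-1\le q\le j-2$. By \eqref{arith} and $M_j\ge j+2$,
\[
\mu-p\ge m-1-(j-q)\ge M_{q+1}.
\]
If $q=-1$, then $Y^I_{b'}(\mu)$ is nonempty, so $c_I$ is a boundary. If $q=0$, then $c_I$ is a boundary by Lemma \ref{conn}.
If $q\ge1$, then $\theta_Ic_I$ is a boundary, because the middle space in \eqref{factor} is $(q+1)$-stable.
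After applying $\theta$ when $q\ge1$, we can therefore subtract a boundary to remove level $p$.
Doing this for each $p$ in turn uses $\theta$ at most $j-2$ times.
\end{proof}

\begin{lem}\label{free}
For every $(j-1)$-cycle $z$ in $\wt Y_{b'}(m-1)$, the cycle $\wt f^{\,j-1}z$ is homologous to a sum of cycles, each lying over a subcomplex in which the top row is fixed and has exactly one hole.
\end{lem}

\begin{proof}
By Lemma \ref{K}, $z$ is a boundary in $K_{b'}(m-1)$.
By Lemma \ref{push}, $\wt f^{\,j-2}z=\partial(c_\emptyset+\sum_xc_xe_x)$.
Thus each $c_x$ is a cycle over $Y^{\{x\}}$, and $\wt f^{\,j-2}z$ is homologous to $\pm\sum_xc_x$.
Sliding one piece down shows that $\wt fc_x$ is homologous to $\theta_{\{x\}}c_x$, which has the required form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kill}]
Let $z$ be a $(j-1)$-cycle in $\wt Y_b(m)$. Let $g:\wt Y_b(m)\to\wt Y^{\{1\}}_{b+1}(m+1)$ lift the map that adds a row with a hole in column $1$.
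By hypothesis, $gz$ is a boundary in $\wt Y_{b+1}(m+1)$. Hence $(gz)e_1$ can be completed to a $j$-cycle of $K_{b+1}(m+1)$ by adding a term of level $0$.

By Lemmas \ref{K} and \ref{push}, the image of this cycle under $\theta^{j-2}$ bounds a chain of level at most $2$.
Apply $\theta$ another $j$ times, so that the board has $b''=b+2j-1$ rows, and compare terms of level $1$.
We obtain classes $z_{xx'}=-z_{x'x}$ in $H_{j-1}(\wt Y^{\{x,x'\}}_{b''}(m+1))$, each in the image of $\theta^j_{\{x,x'\}}$, such that
\begin{equation}\label{rel}
\sum_{x'\ne x}z_{xx'}=\begin{cases}[\theta_{\{1\}}^{2j-2}gz]&\text{if }x=1,\\0&\text{if }x\ne1\end{cases}
\qquad\text{in }H_{j-1}\big(\wt Y^{\{x\}}_{b''}(m+1)\big).
\end{equation}

The map underlying $\theta^j_{\{x,x'\}}$ fills the two notches, applies $f^{j-1}$, and adds a row with holes in columns $x$ and $x'$. The cover of its source is connected by Lemma \ref{conn}.
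So, by Lemma \ref{free}, $z_{xx'}$ is a sum of classes lying over subcomplexes of the form
\[
Z=Y_{b''-2}(m-2)\times\{\xi\}.
\]
Here $\xi$ is a fixed arrangement of the top two rows with \emph{three} holes, two of which are $(x,b'')$ and $(x',b'')$.

Let $\phi_x:Y^{\{x\}}_{b''}(m+1)\to Y_{b''}(m)$ put a new piece at $(x,b'')$. We choose lifts of these maps as follows.
Fix one lift to the covers of the map on $Y_{b''}(m+1)$ that adds the point $(0,b''+1)$.
Then lift the homotopy that moves this point horizontally to $(x,b''+1)$ and down to $(x,b'')$. Call the result $\wt\phi_x$.

Over $Z$, the maps $\wt\phi_x$ and $\wt\phi_{x'}$ are joined by the lift of a homotopy that moves only the new point.
This homotopy is given by a path of configurations in the half-plane $y>b''-\frac32$. The endpoints of the path are arrangements of the top two rows with \emph{two} holes.
By Lemma \ref{conn}, the path is homotopic, relative to its endpoints, to an edge path in the complex of those two rows.
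Hence $\wt\phi_x$ and $\wt\phi_{x'}$ are homotopic over $Z$ as maps into $\wt Y_{b''}(m)$. It follows that $\wt\phi_xz_{xx'}=\wt\phi_{x'}z_{xx'}$.

Apply $\wt\phi_x$ to \eqref{rel} and sum over $x$. The terms on the left cancel in pairs, so $\wt\phi_1\theta_{\{1\}}^{2j-2}gz$ is a boundary.
This composite is a lift of $f^{2j-1}$, and every other lift differs from it by a deck transformation.
\end{proof}

\section{A Matching Lower Bound}\label{s5}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $X$ be the cube complex of $n$ labeled pieces on the $w$ by $h$ board, and let $m=wh-n<T_{k+1}$.
If $m<k$, then $\dim X<k$, while $H_k(F_n(\R^2);\Q)\ne0$ because $n>k$.
So assume that $k\le m\le T_k+k$. The intervals $[T_t+k-t,\ T_t+k]$ for $1\le t\le k$ cover this range, so we can write
\[
m=T_t+d+e,\qquad k=t+d,\qquad t\ge1,\quad d\ge0,\quad 0\le e\le t.
\]
We show that $\iota_*$ is not injective.

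\medskip\noindent\emph{A cohomology class.}
Choose $t+1$ \emph{arch} pieces $Q_0,\dots,Q_t$, and $d$ disjoint pairs of other pieces.
Let $\psi:X\to(S^1)^k$ record the direction from $Q_{r-1}$ to $Q_r$ for $1\le r\le t$, and the direction from one piece to the other in each pair.
Let $\omega\in(S^1)^k$ have its first $t$ coordinates in the direction $(1,-1)$ and its other coordinates of irrational slope.
Let $A\subset\psi^{-1}(\omega)$ consist of the configurations in which each $Q_r$ is at $(1+r,t+1-r)$ and no piece has its center in the triangle $x+y<t+2$.

We claim that $A$ is open and closed in $\psi^{-1}(\omega)$. When the arch is in this position, every other center satisfies $|x+y-t-2|\ge1$, so $A$ is closed.
Consider a point of $\psi^{-1}(\omega)$ near $A$, and let $(\xi_r,\delta-\xi_r)$ be the displacement of $Q_r$. The sum $\delta$ does not depend on $r$, because the directions are fixed.
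The pieces do not overlap and stay on the board, so $0\le\xi_0\le\dots\le\xi_t\le\delta$. If $\delta=0$, the point is in $A$.

If $\delta>0$, then each arch piece covers its original site and at least one more, and covers none of the $T_t$ sites in the triangle.
No other piece covers a site in the triangle, since its block would have to meet the original sites of the arch.
In each of the $d$ pairs, some piece is not centered at a site, so it covers at least two sites.
Counting sites gives $m\ge T_t+(t+1)+d$, a contradiction. This proves the claim.

The set $U=X\setminus(\psi^{-1}(\omega)\setminus A)$ is therefore open. Let $\alpha\in H^k(X)$ be the image of a generator under
\[
H^k\big((S^1)^k,(S^1)^k\setminus\{\omega\}\big)\xrightarrow{\psi^*}H^k(U,U\setminus A)\cong H^k(X,X\setminus A)\to H^k(X).
\]
This class vanishes on every cycle that misses $A$.

\medskip\noindent\emph{Two cycles.}
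We recall the triangular cycles of \cite{AKM24}. The box of side $1$ contains $Q_0$.
The box of side $r+1$ contains the box of side $r$ and a train of $r+1$ pieces led by $Q_r$.
Initially the inner box is at the top left, and the train fills the right column with $Q_r$ at the bottom.
The train slides clockwise into the next side of the outer box, and then the inner box slides across into the space left behind. Four such steps make a loop.

These loops for $1\le r\le t$ define a $t$-torus of configurations in the box of side $t+1$, which has $T_t$ holes.
The direction from $Q_{r-1}$ to $Q_r$ winds once along the $r$-th loop and is constant along the later ones. So the map from the torus to $(S^1)^t$ has degree $\pm1$.
All $t$ directions equal $(1,-1)$ only when the arch fills the antidiagonal of the box. On the torus this happens only in the initial position, where the triangle is empty.

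The construction of $\alpha$ with $d=0$ makes sense on the whole space of hard squares in this box, since there the fiber forces the arch onto the antidiagonal.
The resulting class takes the value $\pm1$ on the torus. By Proposition \ref{model}, it takes the value $\pm1$ on a cycle $\zeta_0$ in the cube complex of the box.

Put this box in the bottom left corner of the board, and leave one column to its right.
Beyond that column, place $d$ boxes of side $2$. In each, three pieces perform the loop above with $t=1$, and two of them form one of the chosen pairs.
All of this takes $t+2+2d\le2k+1$ columns. Fill all but $e$ of the remaining sites with fixed pieces.

Let $\zeta$ be the product of $\zeta_0$ and the $d$ loops. On the product of the complexes of the boxes, $\alpha$ restricts to the product of the corresponding classes, so $\langle\alpha,\zeta\rangle=\pm1$.
Let $\zeta'$ be the same product with the large box moved one column to the right and the fixed pieces rearranged to make room.
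It misses $A$, so $\langle\alpha,\zeta'\rangle=0$.

In the plane, the boxes and fixed pieces can be shrunk and moved freely, so $\iota_*[\zeta]=\iota_*[\zeta']$.
Thus $[\zeta]-[\zeta']$ is an element of infinite order in the kernel of $\iota_*$.
\end{proof}

\end{document}
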